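\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\rD}{\mathrm D}
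\newcommand{\rH}{\mathrm H}
\newcommand{\rh}{\mathrm h}
\newcommand{\rK}{\mathrm K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\defi}[1]{\textbf{\textsf{#1}}}

\title[Supernatural monads and Boij--S\"oderberg decompositions]{Supernatural monads over any field and the first step of a Boij--S\"oderberg decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, Erman and Sam built analogues of Beilinson's resolution of the diagonal out of supernatural bundles. We build such resolutions over every field, with the same ranks when the field is infinite. They resolve sheaves on finitely many torus translates of the diagonal. We also show that the Boij--S\"oderberg filtrations of Erman and Sam can be replaced by direct sums. We then study their conjecture that a Fourier--Mukai transform realizes the first summand in the Boij--S\"oderberg decomposition of any vector bundle by a subbundle that is a sum of equivariant supernatural bundles. For transforms acting by a scalar on the Grothendieck group, we determine exactly the root sequences for which the whole summand can always be realized: they are those of the bundles $\Omega^p(d)$. In this form the conjecture is therefore false on $\PP^n$ for every $n\ge 2$.
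\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field and let $n\geq 1$. When $\bk$ has characteristic zero, Erman and Sam \cite{ErS1} attach to any $n+1$ distinct line bundles on $\PP^n$ a resolution on $\PP^n\times\PP^n$ that generalizes the one of Beilinson \cite{Be}. They use the associated Fourier--Mukai transform to lift certain Boij--S\"oderberg decompositions from cohomology tables to vector bundles.

Their results carry two restrictions: the characteristic is zero, and all roots occurring in the decomposition must lie in a single set of $n+1$ integers. In this paper we remove the first restriction. We also find exactly how far the second can be relaxed for the first summand of a decomposition, which is the subject of \cite[Conjecture~2.2]{ErS2}.

\subsection{Supernatural resolutions in arbitrary characteristic}

A \defi{root sequence} is a sequence of integers $f=(f_1>\dots>f_n)$. We put $f_0=\infty$ and $f_{n+1}=-\infty$. A vector bundle $\cE$ on $\PP^n$ is \defi{supernatural of type $f$} if
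\[
\rH^i(\cE(d))\neq 0\iff f_{i+1}<d<f_i .
\]
Let $\cQ$ be the tautological quotient bundle, so that $\cQ^*=\Omega^1(1)$. In characteristic zero, Bott's theorem shows that the $\GL_{n+1}$-equivariant bundle
\[
\cS_f:=\bS_{(f_1+1,\,f_2+2,\,\dots,\,f_n+n)}\cQ^*
\]
is supernatural of type $f$ \cite[Theorem~6.2]{ES}. These are the bundles used in \cite[Theorem~1.1]{ErS1}. Our version of that theorem is the following. Write $\bT\subset\GL_{n+1}$ for the diagonal torus.

\begin{thm}\label{thm:resolution}
Let $\bk$ be any field, let $W=\{\cO(-w_0),\dots,\cO(-w_n)\}$ with $w_0<\dots<w_n$, and put
\[
N_W=\prod_{0\le i<j\le n}\frac{w_j-w_i}{j-i}.
\]
There are $\bT$-equivariant vector bundles $W^\perp=\{\cE_0,\dots,\cE_n\}$ and a positive multiple $N$ of $N_W$, with $N=N_W$ if $\bk$ is infinite, that have the following properties.
\begin{enumerate}[\indent\rm(1)]
\item {\bf Orthogonality:} $\cE_j$ is supernatural with roots $\{-w_i: i\ne j\}$, and $\rh^j(\cE_j(-w_j))=N$.
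\item {\bf Resolution:} There is a $\bT$-equivariant resolution
\[
\bE=[\cO(-w_0)\boxtimes\cE_0\gets\cO(-w_1)\boxtimes\cE_1\gets\cdots\gets\cO(-w_n)\boxtimes\cE_n\gets0]
\]
of a Cohen--Macaulay sheaf $\cU$ on $\PP^n\times\PP^n$. The support of $\cU$ is finite over each factor, and both pushforwards of $\cU$ are vector bundles of rank $N$.
\item {\bf Support:} Over $\overline\bk$, the support of $\cU$ is the union of the graphs of finitely many elements of $\bT$.
\end{enumerate}
\end{thm}

By Weyl's dimension formula, $N_W$ is the integer with the same name in \cite{ErS1}. So over an infinite field our bundles have the same ranks and cohomology tables as theirs. The price is some symmetry: their resolution is $\GL_{n+1}$-equivariant, and it resolves a sheaf on the diagonal itself. Their bundles cannot simply be reduced modulo $p$.

\begin{example}
For $W=\{\cO,\cO(-2),\cO(-3)\}$ on $\PP^2$, the bundle $\cE_1$ of \cite{ErS1} is $(\Sym^2\cQ^*)(1)$, of type $(0,-3)$. In characteristic $2$ this bundle surjects onto $(\bigwedge^2\cQ^*)(1)=\cO$, so its twist by $-3$ has nonzero $\rH^2$. The divided square fails too, because its twist by $1$ has a section.
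\end{example}

We get around this by replacing the symmetric group with a Hecke algebra whose parameter is transcendental. Such an algebra is semisimple in every characteristic. In the normalization of Dipper and Donkin \cite{DD}, the associated symmetric algebra is still commutative, so the construction takes place on ordinary projective space.

Given a resolution as in (1) and (2), put
\[
\Phi^W_1(\cF)=p_{1*}(p_2^*\cF\otimes\cU)\qquad\text{and}\qquad\Phi^W_2(\cF)=p_{2*}(p_1^*\cF\otimes\cU).
\]
Write $\gamma(\cF)=(\rh^i(\cF(d)))_{i,d}$ for the cohomology table of $\cF$.

\begin{cor}\label{cor:monad}
Consider either the resolution of Theorem~\ref{thm:resolution} or, in characteristic zero, that of \cite{ErS1}. Let $\cF$ be a coherent sheaf on $\PP^n$.
\begin{enumerate}[\indent\rm(1)]
\item The functors $\Phi^W_i$ are exact, and they act on $\rK_0(\PP^n)$ as multiplication by $N$.
\item The sheaves $\Phi^W_1(\cF)$ and $\Phi^W_2(\cF)$ have monads whose terms in degree $e$ are, respectively,
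\[
\bigoplus_j\rH^{e+j}(\cF\otimes\cE_j)\otimes\cO(-w_j)\qquad\text{and}\qquad\bigoplus_j\rH^{e+j}(\cF(-w_j))\otimes\cE_j .
\]
\item If $\gamma(\cF)=\sum_ja_j\gamma(\cE_j)$ with $a_j\in\QQ_{\ge0}$, then $\Phi^W_2(\cF)\cong\bigoplus_j\cE_j^{\oplus Na_j}$.
\end{enumerate}
\end{cor}

In characteristic zero, \cite[Corollary~1.4]{ErS1} gives spectral sequences in place of the monads, and \cite[Theorem~1.8]{ErS1} gives a filtration in place of the direct sum.

\subsection{The first step of a Boij--S\"oderberg decomposition}

Order root sequences termwise. Eisenbud and Schreyer proved that the cohomology table of a vector bundle is, in a unique way, a positive rational combination of supernatural tables whose types form a chain \cite[Theorem~0.5]{ES}. We call these types the \defi{root sequences of the bundle}. Borrowing a word from \cite{EES}, we call a short exact sequence \defi{clean} if $\gamma$ is additive on it.

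Let $f$ be the root sequence of the first summand of $\gamma(\cF)$. Erman and Sam conjectured that there are a Fourier--Mukai transform $\Phi$ and an integer $r>0$ such that $\gamma(\Phi(\cF))$ is a multiple of $\gamma(\cF)$ and there is a clean sequence
\begin{equation}\label{eqn:conj}
0\to\cS_f^{\oplus r}\to\Phi(\cF)\to\cF'\to0 .
\end{equation}
Their aim was to obtain the entire decomposition by iteration \cite[Conjecture~2.2]{ErS2}; see also \cite[Remark~7.3]{ErS1}. For that purpose the subbundle has to account for the whole first summand. Some condition on $\Phi$ is also needed, since for $d\gg0$ the kernel $\cO(d)\boxtimes\cG$ sends $\cF$ to a sum of copies of an arbitrary bundle $\cG$. We impose a mild one.

\begin{defn}\label{defn:admissible}
A Fourier--Mukai transform $\Phi$, with any kernel in $\rD^b(\PP^n\times\PP^n)$, is \defi{admissible for $\cF$ with multiplier $N>0$} if it acts on $\rK_0(\PP^n)$ as multiplication by $N$, and $\Phi(\cF)$ is a vector bundle with table $N\gamma(\cF)$.
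\end{defn}

The condition on $\rK_0$ holds for the $\Phi^W_i$ and their composites. It follows from the condition on tables whenever the kernel is supported on the diagonal, or on finitely many graphs of automorphisms (Remark~\ref{rmk:automatic}).

A decomposition can be started from either end of its chain. In \cite[Theorem~1.8]{ErS1}, the subbundle belongs to the smallest root sequence. With that convention, \eqref{eqn:conj} can fail for every $r>0$.

\begin{example}\label{ex:End}
Let $n\ge2$ and $\operatorname{char}\bk=0$, and let $\cF=\cQ\otimes\cQ^*=\cO\oplus\cA$, where $\cA=\bS_{(1,0,\dots,0,-1)}\cQ^*$. In increasing order of root sequences, its decomposition is
\[
\gamma(\cF)=\tfrac1{n+1}\gamma(\cQ)+\tfrac{n(n+2)}{(n+1)^2}\gamma(\cA)+\tfrac1{n+1}\gamma(\cQ^*).
\]
For every admissible $\Phi$ we have $\Hom(\cQ,\Phi(\cF))=0$. See Example~\ref{ex:End2}.
\end{example}

So the subbundle should belong to the largest root sequence. Call $f$ \defi{exceptional} if $f_1-f_n\le n$. These are the types of the bundles $\Omega^p(d)$, and for such $f$ we let $\cS_f$ denote the corresponding bundle $\Omega^p(d)$ in every characteristic. The next theorem decides, for each $f$, whether the first step can always be carried out.

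\begin{thm}\label{thm:first step}
Let $f$ be a root sequence.
\begin{enumerate}[\indent\rm(1)]
\item Suppose that $f$ is exceptional, and let $\bk$ be any field. Let $\cF$ be any vector bundle with largest root sequence $f$, and let $a\gamma(\cS_f)$ be the corresponding summand of $\gamma(\cF)$. There are an integer $N>0$ and a Fourier--Mukai transform $\Psi$ with $\gamma(\Psi(\cG))=N\gamma(\cG)$ for every coherent sheaf $\cG$, together with a clean sequence of vector bundles
\[
0\to\cS_f^{\oplus Na}\to\Psi(\cF)\to\cF'\to0 .
\]
The kernel of $\Psi$ is a $\GL_{n+1}$-equivariant sheaf, and it is an iterated extension of $N$ copies of $\cO_\Delta$.
\item Suppose that $f$ is not exceptional and that $\operatorname{char}\bk=0$. There is a vector bundle $\cF$, with largest root sequence $f$ and corresponding summand $3\gamma(\cS_f)$, that has the following property. If $\Phi$ is admissible for $\cF$ with multiplier $N$, then no clean sequence with middle term $\Phi(\cF)$ has $\cS_f^{\oplus3N}$ as its first or last term. The same statement holds with ``smallest'' in place of ``largest''.
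\end{enumerate}
\end{thm}

Part (1) makes no assumption on the remaining summands of $\gamma(\cF)$. Its proof averages $\cF$ over an infinitesimal neighborhood of the identity in $\GL_{n+1}$ and applies the invariant theory of Kronecker modules. Part (2) rests on the fact that $\cS_f$ has a nonsplit self-extension. The transforms $\Phi_2^W$ can split that extension. We show, using a right adjoint, that a transform which also preserves enough other tables cannot.

Iterating part (1) gives complete decompositions for chains of unbounded length.

\begin{cor}\label{cor:filtration}
Let $\cF$ be a vector bundle on $\PP^n$ over any field, and suppose that at most one of its root sequences is not exceptional. Then some iterated extension of $N>0$ copies of $\cF$ has table $N\gamma(\cF)$ and has a filtration with supernatural quotients, whose tables are $N$ times the Boij--S\"oderberg summands of $\gamma(\cF)$.
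\end{cor}

Two earlier results realize decompositions without applying a transform. Eisenbud, Erman and Schreyer \cite{EES} do so for Betti tables whose degree sequences are far apart. Anghel and Chindea \cite{AC} compare the decomposition of a bundle with its Harder--Narasimhan filtration, and on $\PP^2$ they characterize the case where the two agree. The filtration of Corollary~\ref{cor:filtration} runs in the opposite direction, since its slopes increase. Remark~\ref{rmk:open} lists what remains open.

\section{Background}

\subsection{Supernatural bundles}

Let $S=\bk[x_0,\dots,x_n]$. For any integers $d_0<\dots<d_{n+1}$ there is a nonzero graded $S$-module of finite length with a pure resolution, whose $i$th term is a sum of copies of $S(-d_i)$ \cite[Theorem~0.1]{ES}. The next lemma is an instance of the pairing between pure resolutions and cohomology introduced in \cite{ES}.

\begin{lemma}\label{lem:roots}
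Let $f$ be a root sequence, and let $\cC\in\rD^b(\PP^n)$ satisfy $\rH^*(\cC(f_j))=0$ for $1\le j\le n$. Fix $i$ and $d$ with $f_{i+1}<d<f_i$.
\begin{enumerate}[\indent\rm(1)]
\item $\cC$ is a sheaf if and only if $\rH^*(\cC(d))$ is concentrated in degree $i$. Moreover $\cC=0$ if and only if $\rH^*(\cC(d))=0$.
\item If $\cC$ is a nonzero sheaf, then it is a supernatural vector bundle of type $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e\gg0$. Sheafifying a pure resolution gives an exact complex whose terms are nonzero sums of copies of $\cO(c)$, for $c\in\{f_1,\dots,f_n,d,e\}$. The twist $e$ is in homological degree $0$, and the twist $d$ is in homological degree $i+1$. After tensoring with $\cC$, only these two terms can have cohomology. Hence there are $b,b'>0$ with
\[
\rH^{k+i}(\cC(d))^{\oplus b}\cong\rH^k(\cC(e))^{\oplus b'}=\rH^0(\mathcal H^k(\cC)(e))^{\oplus b'}
\]
for all $k$. This proves (1), and it shows that a nonzero sheaf $\cC$ has supernatural cohomology. In particular $\rH^k(\cC(c))=0$ for $k<n$ and $c\ll0$, so $\cC$ is locally free.
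\end{proof}

We will also use the following consequence of Beilinson's theorem: if $\cC\in\rD^b(\PP^n)$ has $\rH^*(\cC(c-j))=0$ for $1\le j\le n$, then $\cC$ is a direct sum of shifts of $\cO(-c)$.

\begin{lemma}\label{lem:top}
All root sequences of a vector bundle $\cF$ are $\le f$ if and only if $\rH^i(\cF(d))=0$ whenever $1\le i\le n$ and $d\ge f_i$.
\end{lemma}

\begin{proof}
We may assume that $\cF$ is supernatural, say of type $g$. If $g\le f$, the vanishing is clear. Otherwise take the largest $i$ with $g_i>f_i$. Then $g_{i+1}<f_i<g_i$, so $\rH^i(\cF(f_i))\ne0$.
\end{proof}

\subsection{Hecke algebras}\label{ss:hecke}

In this subsection and in most of \S\ref{sec:resolution} we work over $K=\bk(q)$, where $q$ is an indeterminate. Let $V$ have basis $x_0,\dots,x_n$, and let $S=\Sym V$. Define an operator on $V\otimes V$ by
\[
T(x_i\otimes x_j)=\begin{cases}q\,x_j\otimes x_i&\text{if }i\le j,\\ x_j\otimes x_i+(q-1)\,x_i\otimes x_j&\text{if }i>j.\end{cases}
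\]
Let $T_i$ be $T$ acting on the factors $i,i+1$ of $V^{\otimes r}$. This defines an action of the Hecke algebra $H_r$, with $(T_i-q)(T_i+1)=0$ \cite{DD}. The weight spaces are the $q$-permutation modules, with basis vectors rescaled by powers of $q$. The point of this normalization is that
\[
\operatorname{im}(T-q)=\ker(T+1)=\operatorname{span}\{x_i\otimes x_j-x_j\otimes x_i\}.
\]
Thus the largest quotient of $V^{\otimes r}$ on which all $T_i$ act by $q$ is the ordinary symmetric power $S_r$. The subspace $C_r$ on which all $T_i$ act by $-1$ is the ordinary space of alternating tensors, which is dual to $\bigwedge^rV^*$.

We use the following standard facts \cite[Chapters 3 and 4]{Ma}. They hold in any characteristic because $q$ is transcendental.
\begin{enumerate}[\indent(H1)]
\item $H_r$ is split semisimple, with simple modules $\Sigma^\lambda$ indexed by the partitions of $r$. Their multiplicities in the $q$-permutation modules are the Kostka numbers.
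\item $\Sigma^\lambda$ has a seminormal basis $\{v_t\}$, indexed by standard tableaux and adapted to the chain $H_1\subset H_2\subset\cdots$. Let $t'$ be obtained from $t$ by swapping $i$ and $i+1$. If $t'$ is not standard, then $v_t$ is an eigenvector of $T_i$. Otherwise $T_i$ preserves the span of $v_t,v_{t'}$, and both off-diagonal entries of its matrix are nonzero.
\end{enumerate}

Put $A_r=\End_{H_r}(V^{\otimes r})$. By a \defi{morphism} we will mean a map of $A_r$-modules. By (H1), $A_r$ is split semisimple. Its simple modules are the spaces $V_\lambda=\Hom_{H_r}(\Sigma^\lambda,V^{\otimes r})$ for $\lambda$ with at most $n+1$ rows, and $V_\lambda=0$ for other $\lambda$. The projections onto weight spaces lie in $A_r$. So every module is a representation of $\bT$, every morphism is $\bT$-equivariant, and the character of $V_\lambda$ is the Schur polynomial $s_\lambda$.

The inclusions $A_{r+s}\subset A_r\otimes A_s$ define an associative tensor product. The multiplication maps of $S$ and the inclusions $C_{a+b}\subset C_a\otimes C_b$ are morphisms. Comparing characters gives Pieri's rule. Namely, both $S_a\otimes V_\lambda$ and $V_\lambda\otimes S_a$ are the multiplicity-free sum of the $V_\nu$ for which $\nu/\lambda$ is a horizontal strip of size $a$. The same holds for $V_\lambda\otimes C_a$ with vertical strips. The resulting \defi{Pieri inclusions and projections} are unique up to scalars.

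\section{Proof of Theorem~\ref{thm:resolution}}\label{sec:resolution}

We begin by transporting two characteristic zero arguments to the setting of \S\ref{ss:hecke}. One is the proof by Sam and Weyman \cite[\S1]{SW}, based on a lemma of Olver, that the complexes of Eisenbud, Fl{\o}ystad and Weyman \cite{EFW} are exact. The other is the description of the Tate resolution of a Schur functor of $\cQ$ in \cite[\S5]{EFS}. We then assemble these into a complex of $S$-bimodules. That step replaces the relative construction of \cite{ErS1}, which is unavailable because $V\mapsto V_\lambda$ is no longer a functor on vector spaces.

\begin{lemma}\label{lem:pieri}
Let $\alpha\subset\beta\subset\nu$ be partitions with at most $n+1$ rows, and put $a=|\beta/\alpha|$ and $b=|\nu/\beta|$. The following composites, formed from Pieri maps, are nonzero:
\begin{enumerate}[\indent\rm(1)]
\item $V_\nu\to S_b\otimes V_\beta\to S_b\otimes S_a\otimes V_\alpha\to S_{a+b}\otimes V_\alpha$, if $\nu/\alpha$ is a horizontal strip;
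\item $V_\nu\to V_\alpha\otimes C_{a+b}\to V_\alpha\otimes C_a\otimes C_b\to V_\beta\otimes C_b$, if $\nu/\alpha$ is a vertical strip.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $L$ of morphisms $V_\nu\to V_\alpha\otimes V^{\otimes(a+b)}$ is $\Hom_{H_{|\alpha|}}(\Sigma^\alpha,\Sigma^\nu)$. It has a basis $\{v_t\}$ indexed by the standard tableaux of shape $\nu/\alpha$, where $v_t$ is the composite of the one-box Pieri inclusions prescribed by $t$. The algebra $H_{a+b}$ acts on this basis as in (H2). So if $t$ and $t'$ are standard and differ by swapping $i$ and $i+1$, an eigenvector of $T_i$ has zero $t$-coordinate exactly when it has zero $t'$-coordinate. Any two standard tableaux of shape $\nu/\alpha$ are joined by such swaps. Therefore a nonzero common eigenvector of all the $T_i$ has no zero coordinate. The same is true in $L^*$.

Choose a tableau $t$ that fills $\beta/\alpha$ first. In (2), the inclusion $V_\nu\to V_\alpha\otimes C_{a+b}$ is a common eigenvector in $L$. Its $t$-coordinate is computed by applying the one-box projections prescribed by $t$. The first $a$ of these restrict on $V_\alpha\otimes C_a$ to a multiple of the Pieri projection to $V_\beta$. The coordinate is nonzero, which proves (2).

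For (1), count tensor factors from right to left. This twists the Hecke action by $T_i\mapsto T_{r-i}$, which is an inner automorphism of $H_r$. So the first paragraph also applies to the space $L$ of morphisms $V_\nu\to V^{\otimes(a+b)}\otimes V_\alpha$. Composing with $V^{\otimes(a+b)}\to S_{a+b}$ gives a nonzero functional on $L$, and it is a common eigenvector. Hence it does not vanish on $v_t$. Its value on $v_t$ is a multiple of the composite in (1).
\end{proof}

Given a partition $\alpha$ and an integer $d>\alpha_1$, define $\alpha^0=\alpha$ and
\begin{equation}\label{eqn:alpha}
\alpha^j=(d,\alpha_1+1,\dots,\alpha_{j-1}+1,\alpha_{j+1},\alpha_{j+2},\dots)\qquad(j\ge1).
\end{equation}
Thus $\alpha^j/\alpha^{j-1}$ is a nonempty set of boxes in row $j$.

\begin{lemma}\label{lem:strips}
If $j\ge1$ and $\nu/\alpha^j$ is a horizontal strip, then exactly one of $\nu/\alpha^{j-1}$ and $\nu/\alpha^{j+1}$ is a horizontal strip.
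\end{lemma}

\begin{proof}
The hypothesis says that $\nu_i\ge\alpha^j_i\ge\nu_{i+1}$ for all $i$. Given this, the first alternative holds exactly when $\nu_{j+1}\le\alpha_j$, and the second exactly when $\nu_{j+1}\ge\alpha_j+1$.
\end{proof}

Suppose that $\alpha$ has at most $n+1$ rows. The Pieri inclusions induce maps of free left $S$-modules
\begin{equation}\label{eqn:EFW}
S\otimes V_{\alpha^0}\gets S\otimes V_{\alpha^1}\gets\cdots\gets S\otimes V_{\alpha^{n+1}}\gets0 .
\end{equation}
The terms are multiplicity-free. By Lemma~\ref{lem:pieri}(1), each map is an isomorphism on every simple constituent common to its source and target. Lemma~\ref{lem:strips} then shows that \eqref{eqn:EFW} is an acyclic complex. Its cokernel has finite length, since the constituents $V_\nu$ of the cokernel satisfy $\nu_1<d$.

The transposed argument produces the bundles.

\begin{lemma}\label{lem:bundles}
Let $f$ be a root sequence with $f_n\ge1$, and put $\lambda_i=f_i+i$ for $1\le i\le n$. There is a graded right $S$-module $M=\bigoplus_{d\ge\lambda_1}V_{(d,\lambda)}$ whose multiplication maps $M_d\otimes V\to M_{d+1}$ are Pieri projections. Its associated sheaf $\cE$ is a supernatural bundle of type $f$. If $d\ge1$ and $f_{i+1}<d<f_i$, then
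\[
\rh^i(\cE(d))=\dim V_{(\lambda_1-1,\dots,\lambda_i-1,\,d+i,\,\lambda_{i+1},\dots,\lambda_n)}.
\]
\end{lemma}

\begin{proof}
Let $\lambda'$ be the conjugate partition. For $j\ge0$, let $\tau^j$ be the partition with column lengths
\[
(\lambda'_1+1,\dots,\lambda'_j+1,\lambda'_{j+2},\lambda'_{j+3},\dots).
\]
These are the conjugates of the partitions \eqref{eqn:alpha} for $\alpha=(\lambda'_2,\lambda'_3,\dots)$ and $d=\lambda'_1+1$. Put $I^j=V_{\tau^j}\otimes\bigoplus_bC_b$. The exterior algebra $\bigwedge V^*$ acts on $I^j$ by contraction of the last tensor factor. This makes $I^j$ a free module with socle $V_{\tau^j}$. We place the socle in degree $|\tau^j|-|\lambda|=j-\lambda'_{j+1}$.

With $a=|\tau^{j+1}/\tau^j|>0$, the maps
\[
V_{\tau^j}\otimes C_{a+b}\to V_{\tau^j}\otimes C_a\otimes C_b\to V_{\tau^{j+1}}\otimes C_b
\]
define a minimal map $I^j\to I^{j+1}$ of graded $\bigwedge V^*$-modules. By Lemmas~\ref{lem:pieri}(2) and~\ref{lem:strips}, $I^\bullet$ is a complex that is exact at $I^j$ for all $j\ge1$.

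For $j\ge\lambda_1$ we have $\tau^j=(j,\lambda)$, and the differential is induced by the Pieri projection $M_j\otimes V\to M_{j+1}$. Since $I^\bullet$ is a complex, the composite $M_j\otimes V\otimes V\to M_{j+2}$ vanishes on $M_j\otimes C_2$. So $M$ is an $S$-module, generated in its lowest degree, and $I^{\ge\lambda_1}$ is its Bernstein--Gelfand--Gelfand complex $\mathbf R(M)$ \cite[\S2]{EFS}.

The Tate resolution of $\cE$ is obtained by extending a tail of $\mathbf R(M)$ to the left by a minimal free resolution. Its $j$th term is therefore $I^j$ for all $j\ge1$. By \cite[Theorem~4.1]{EFS}, the degree $j-i$ part of the socle of that term is $\rH^i(\cE(j-i))$. So for $d\ge1$, the group $\rH^i(\cE(d))$ is nonzero exactly when $\lambda'_{d+i+1}=i$, that is, when $f_{i+1}<d<f_i$. In that case its dimension is $\dim V_{\tau^{d+i}}$, and $\tau^{d+i}$ is the partition in the statement. All the $f_j$ are at least $1$, so Lemma~\ref{lem:roots}(2) finishes the proof.
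\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Twisting a resolution by $\cO(c,-c)$ replaces each $w_j$ by $w_j-c$. So we may assume that all $u_j:=-w_j$ are positive. We first work over $K$. Put
\[
\mu=(u_0,u_1+1,\dots,u_n+n),\qquad\lambda^j=(\mu_1+1,\dots,\mu_j+1,\mu_{j+2},\dots,\mu_{n+1})\quad(0\le j\le n).
\]
Weyl's formula gives $\dim V_\mu=N_W$. The partition $\lambda^j$ corresponds to the roots $\{u_i:i\ne j\}$. Let $\cE_j$ be the bundle given by Lemma~\ref{lem:bundles}. That lemma gives $\rh^j(\cE_j(u_j))=\dim V_\mu$, which is (1).

\emph{The differentials.} Choose $d_0>\mu_1$ so large that each module $M^j=\bigoplus_{d\ge d_0}V_{(d,\lambda^j)}$ equals $\bigoplus_{d\ge d_0}\rH^0(\cE_j(d))$. In particular, these modules are torsion-free. Fix $j\ge1$ and put $m=w_j-w_{j-1}$. The partition $\lambda^j$ is obtained from $\lambda^{j-1}$ by adding $m$ boxes to one row. So there is a Pieri inclusion $M^j_{d_0}\to S_m\otimes M^{j-1}_{d_0}$. It induces a map of right $S$-modules
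\[
M^j_{d_0}\otimes S\to S_m\otimes M^{j-1},
\]
which is a morphism in each degree. It is nonzero in each degree $d\ge d_0$ because the target is torsion-free.

Every constituent of $S_m\otimes M^{j-1}_d$ has first row of length at least $d$. The only such constituent of $M^j_{d_0}\otimes S_{d-d_0}$ is $V_{(d,\lambda^j)}$. Hence our map factors through a map of right $S$-modules $M^j\to S_m\otimes M^{j-1}$, and this is a Pieri inclusion in each degree. Extending linearly on the left, we obtain maps of bigraded $S\otimes S$-modules
\begin{equation}\label{eqn:bimodule}
S(-w_0)\otimes M^0\gets S(-w_1)\otimes M^1\gets\cdots\gets S(-w_n)\otimes M^n\gets0 .
\end{equation}

\emph{Exactness.} Fix $d\ge d_0$ and apply \eqref{eqn:alpha} to $\alpha=\mu$. Then $\alpha^{j+1}=(d,\lambda^j)$ and $|\alpha^1/\mu|=d+w_0$. So the part of \eqref{eqn:bimodule} of second degree $d$ is the complex \eqref{eqn:EFW} with its first term $S(d)\otimes V_\mu$ deleted. Thus \eqref{eqn:bimodule} is an acyclic complex. Its sheafification $\bE$ is $\bT$-equivariant, and it resolves a sheaf $\cU$ with
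\begin{equation}\label{eqn:push}
p_{1*}(\cU(0,d))\cong\cO(d)^{\oplus N_W}\qquad\text{for }d\gg0 .
\end{equation}

\emph{The pushforwards.} The sheaves in \eqref{eqn:push} are locally free of constant rank. So $\cU$ is flat over the first factor, and its fibers have constant Hilbert polynomial $N_W$. Hence its support $Z$ is finite over the first factor, $p_{1*}\cU$ is locally free of rank $N_W$, and $\cU$ is Cohen--Macaulay of pure dimension $n$.

It now follows from \eqref{eqn:push} that $\cU(-d,d)$ is globally generated for $d\gg0$. Suppose that $Z$ contained a curve $Y\times\{y\}$ over $\overline K$. Then the restriction of $\cU$ to this curve would have positive rank, and all its sufficiently negative twists would be globally generated. This is impossible, so $Z$ is finite over the second factor too. The Auslander--Buchsbaum formula shows that $p_{2*}\cU$ is locally free. Its rank is $N_W$, because \eqref{eqn:push} shows that its Hilbert polynomial is $N_W\binom{d+n}{n}$. This proves (2) over $K$.

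\emph{Specialization.} The equivariant complex $\bE$ extends over a nonempty open set $B\subset\Spec\bk[q]$. After shrinking $B$, we may assume the following. The $\cE_j$ are locally free, and the finitely many numbers $\rh^i(\cE_j(-w_l))$ are constant on $B$. The complex $\bE$ resolves a $B$-flat sheaf whose support is finite over both factors and whose pushforwards are locally free. By Lemma~\ref{lem:roots}(2), the fiber at any closed point of $B$ then satisfies (1) and (2) over the residue field $\bk'$ of that point. If $\bk$ is infinite, choose a point with $\bk'=\bk$. Otherwise restrict scalars from $\bk'$ to $\bk$, which gives $N=[\bk':\bk]N_W$.

\emph{The support.} Over $\overline\bk$, each irreducible component of the support is $\bT$-stable, has dimension $n$, and dominates both factors. So it contains a point $(x,y)$ at which no coordinate of $x$ or $y$ vanishes. Write $y=tx$ with $t\in\bT$. The closure of the orbit of $(x,y)$ is the graph of $t$. This graph has dimension $n$, so it is the whole component.
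\end{proof}

\begin{remark}
The lattice spanned by $W$ has index $\det\big(\binom{w_j}{i}\big)_{i,j=0}^n=N_W$ in $\rK_0(\PP^n)$. The pairing $(a,b)\mapsto\chi(ab)$ is unimodular, so orthogonality shows that $W^\perp$ spans a lattice of index $N^{n+1}/N_W$. For $N=N_W$ this is $N_W^n$. The same computation applies to the bundles of \cite{ErS1}, and it corrects the index $N_W$ stated in part (2) of their Theorem~1.1.
\end{remark}

\section{Monads and the proof of Corollary~\ref{cor:monad}}

We pass from a double complex to a monad by the method that \cite{EFS} uses for Tate resolutions. If the columns of a bounded double complex are split, then its total complex is homotopy equivalent to a complex whose terms are the sums, by total degree, of the homology objects of the columns \cite[Lemma~3.5]{EFS}.

\begin{proof}[Proof of Corollary~\ref{cor:monad}]
The functors are exact because $\cU$ is flat over each factor and its support is finite over each factor. For the same reason, $\Phi^W_2(\cF)\cong\mathrm Rp_{2*}(p_1^*\cF\otimes\bE)$. Compute this using the standard affine cover of the first factor. We get a double complex whose $j$th column is $\check C^\bullet(\cF(-w_j))\otimes_\bk\cE_j$. The \v Cech complex is a complex of vector spaces, so the columns are split. This gives the second monad in (2). The first is obtained by exchanging the factors.

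In the situation of (3), $\rH^*(\cF(-w_j))$ is concentrated in degree $j$, where it has dimension $Na_j$. So the second monad has a single nonzero term, and (3) follows.

In particular $\Phi^W_2(\cE_j)\cong\cE_j^{\oplus N}$. Likewise, the first monad gives $\Phi^W_1(\cO(-w_j))\cong\cO(-w_j)^{\oplus N}$. By orthogonality, $W$ and $W^\perp$ are both bases of $\rK_0(\PP^n)\otimes\QQ$. This proves (1).
\end{proof}

\begin{remark}\label{rmk:automatic}
Suppose that the kernel of $\Phi$ is supported, over $\overline\bk$, on finitely many graphs of automorphisms. Its class is then a combination of classes of sheaves on the individual graphs. Automorphisms act trivially on $\rK_0(\PP^n)$, so $\Phi$ acts as multiplication by some class $\kappa$. If $\cF$ is a nonzero bundle, then $[\cF]$ is a unit in $\rK_0(\PP^n)\otimes\QQ$. So the equation $\gamma(\Phi(\cF))=N\gamma(\cF)$ forces $\kappa=N$.
\end{remark}

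\section{Exceptional root sequences}

Let $G=\GL_{n+1}$, let $\fm$ be the maximal ideal of its local ring at the identity, and put $R_m=\cO_{G,1}/\fm^m$. The tautological point $g\in G(R_m)$ defines an automorphism $\sigma$ of $\PP^n\times\Spec R_m$. Let $\pi$ be the projection to $\PP^n$, and define
\[
\Psi_m(\cF)=\pi_*\sigma^*\pi^*\cF .
\]
This is an exact functor. Its kernel is the pushforward of the structure sheaf along $(\pi\sigma,\pi)$. The kernel is equivariant, with $G$ acting on $R_m$ by conjugation. The powers of $\fm$ filter it by sums of copies of $\cO_\Delta$.

If $\cE$ is a $G$-equivariant bundle, then $\pi^*\cE\cong\sigma^*\pi^*\cE$. This applies in particular to $\cO(d)$. So pulling back by $\sigma$ gives identifications
\begin{equation}\label{eqn:identify}
\Hom(\cE,\Psi_m(\cF))=\Hom(\cE,\cF)\otimes R_m,\qquad\rH^i(\Psi_m(\cF)(d))=\rH^i(\cF(d))\otimes R_m .
\end{equation}
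Hence $\Psi_m$ multiplies all cohomology tables by $\dim R_m$. Under \eqref{eqn:identify}, the homomorphism $h\otimes\varphi$ sends a class $x\in\rH^i(\cE(d))$ to $\varphi\cdot h(gx)$.

We need the following form of the invariant theory of the generalized Kronecker quiver. It combines King's criterion for semistability \cite[Proposition~3.1]{Ki} with the theorem, valid in any characteristic, that semi-invariants are spanned by determinants \cite{DW,DZ}.

\begin{thm}[King; Derksen--Weyman; Domokos--Zubkov]\label{thm:king}
Let $A,B$ be nonzero finite-dimensional vector spaces over an algebraically closed field, and let $H\subset\Hom(A,B)$ be a subspace. Suppose that $\dim A\cdot\dim HA'\ge\dim B\cdot\dim A'$ for every subspace $A'\subset A$. Then for some $s,t>0$ there is an isomorphism $A^{\oplus s}\to B^{\oplus t}$ whose matrix has entries in $H$.
\end{thm}

Here $HA'$ denotes the span of the images of $A'$. Averaging over $\Spec R_m$ produces the hypothesis of this theorem.

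\begin{lemma}\label{lem:average}
Let $\bk$ be algebraically closed, let $A$ be an irreducible representation of $G$, let $B$ be a finite-dimensional vector space, and let $H\subset\Hom(A,B)$ satisfy $HA=B$. Let $H_m=H\otimes R_m$ map $A$ to $B_m=B\otimes R_m$ by $(h\otimes\varphi)(x)=\varphi\cdot h(gx)$. Then for all $m\gg0$, every subspace $A'\subset A$ satisfies
\[
\dim A\cdot\dim H_mA'\ge\dim B_m\cdot\dim A'.
\]
\end{lemma}

\begin{proof}
Let $\rho(A')$ be the maximum of $\dim H(uA')$ over $u\in G(\bk)$. It is attained on a dense open set. Put
\[
\delta(A')=\dim A\cdot\rho(A')-\dim B\cdot\dim A'.
\]
This function is $G$-invariant. Evaluating at a general $u$ shows that
\[
\delta(A'+A'')+\delta(A'\cap A'')\le\delta(A')+\delta(A'').
\]
So the subspaces minimizing $\delta$ are closed under sums and intersections. The largest of them is $G$-stable, and hence is $0$ or $A$. Since $\delta(0)=\delta(A)=0$, we get $\delta\ge0$. Call $A'$ \emph{tight} if $\delta(A')=0$.

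We claim that a tight subspace $A'$ satisfies $\dim HA'=\rho(A')$. The minimal nonzero tight subspaces span $A$, because their sum is $G$-stable. Each of them either lies in a given tight subspace or meets it in $0$. By adding them one at a time, we find a tight $A''$ with $A=A'\oplus A''$. Then
\[
\dim B\le\dim HA'+\dim HA''\le\rho(A')+\rho(A'')=\dim B,
\]
and the claim follows.

Now let $A'\neq0$ be arbitrary, and put $\rho=\rho(A')$. The maps $H\otimes A'\to B$ given by $h\otimes x\mapsto h(ux)$ form a matrix of regular functions of $u\in G$, of generic rank $\rho$. Its column span over $R_m$ is $H_mA'$. Suppose that some $\rho\times\rho$ minor $D$ vanishes to order exactly $e\le m$ at the identity. The projection of $H_mA'$ to the corresponding $\rho$ rows contains $(DR_m)^{\oplus\rho}$. Since $G$ is smooth, $DR_m\cong R_{m-e}$. Hence
\[
\dim H_mA'\ge\rho\cdot\dim R_{m-e}.
\]
If $A'$ is tight, the claim lets us take $e=0$, and the desired inequality follows.

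All minors, for all $A'$, lie in one finite-dimensional space of functions on $G$. So the orders of the nonzero ones are bounded by some $e_0$. If $A'$ is not tight, then
\[
\dim A\cdot\dim H_mA'\ge(\dim B\cdot\dim A'+1)\dim R_{m-e_0}.
\]
Since $\dim R_{m-e_0}/\dim R_m\to1$, this suffices for all $m$ beyond a bound that does not depend on $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first step}(1)]
After twisting, we may assume that $\cS_f=\Omega^p$ with $0\le p\le n-1$. Then $f_i=p+1-i$ for $i\le p$, and $f_i=p-i$ for $i>p$. Lemma~\ref{lem:top} gives
\begin{equation}\label{eqn:vanish}
\rH^i(\cF(d))=0\qquad\text{for }i\ge1\text{ and }d\ge f_i .
\end{equation}
Call $(n,p-n-1)$ a \emph{corner}, and if $p>0$ call $(p,0)$ a corner too. We first show that for each corner $(i,d)$, the map
\begin{equation}\label{eqn:corner}
\Hom(\Omega^p,\cF)\otimes\rH^i(\Omega^p(d))\to\rH^i(\cF(d))
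\end{equation}
is surjective.

For the corner $(p,0)$, use the sequences $0\to\Omega^j\to\cO(-j)^{\oplus\binom{n+1}{j}}\to\Omega^{j-1}\to0$. They give connecting maps
\[
\Hom(\Omega^p,\cF)\to\Ext^1(\Omega^{p-1},\cF)\to\cdots\to\Ext^p(\cO,\cF).
\]
The composite is evaluation on a generator of $\rH^p(\Omega^p)$. The $i$th map is surjective because $\rH^i(\cF(p+1-i))=0$.

For the other corner, consider the Beilinson monad of $\cF(p)$. Its term in degree $e$ is $\bigoplus_j\rH^{e+j}(\cF(p-j))\otimes\Omega^j(j)$. By \eqref{eqn:vanish}, the terms with $e>0$ vanish, and the term with $e=0$ involves only $j\le p$. For $j<n$, contraction with sections of $\cQ$ shows that $\Omega^j(j)$ is a quotient of a sum of copies of $\Omega^{j+1}(j+1)$. Hence $\cF$ is a quotient of a sum of copies of $\Omega^p$. Since $\rH^n$ is right exact, \eqref{eqn:corner} is surjective.

Assume for the moment that $\bk$ is algebraically closed. At a corner, put $A=\rH^i(\Omega^p(d))$ and $B=\rH^i(\cF(d))$. The representation $A$ is either one-dimensional or, up to a character, dual to $\rH^0(\bigwedge^p\cQ)=\bigwedge^p\bk^{n+1}$. So it is irreducible in every characteristic. The decomposition of $\gamma(\cF)$ gives $\dim B\ge a\dim A$.

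Choose $m$ so that Lemma~\ref{lem:average} applies at each corner. For each corner, Theorem~\ref{thm:king} and \eqref{eqn:identify} give a map $(\Omega^p)^{\oplus s}\to\Psi_m(\cF)^{\oplus t}$ that is bijective on cohomology at that corner. Necessarily $s\ge at\dim R_m$. By taking direct sums, we may use the same $t$ at each corner and assume that $at\in\ZZ$. Put $\Psi=\Psi_m^{\oplus t}$ and $N=t\dim R_m$. Then for each corner, the maps
\[
\phi\colon(\Omega^p)^{\oplus Na}\to\Psi(\cF)
\]
that are injective on cohomology at that corner form a nonempty open subset of a vector space. So one $\phi$ is injective at every corner. For a general field $\bk$, such a $\phi$ exists over a finite extension. Restricting scalars gives one over $\bk$, with $t$ and $N$ multiplied by the degree of the extension.

By Serre duality, injectivity at the corner $(n,p-n-1)$ says that $\Psi(\cF)^*(-p)\to(\bigwedge^p\cQ)^{\oplus Na}$ is surjective on global sections. Since $p<n$, the module $\bigoplus_d\rH^0((\bigwedge^p\cQ)(d))$ is generated in degree $0$. So $\phi^*$ is surjective on the sections of every twist, and hence it is surjective as a map of sheaves. Thus $\phi$ is the inclusion of a subbundle, and it is injective on $\rH^0$ and $\rH^n$ of every twist. The only other nonzero cohomology group of a twist of $\Omega^p$ is at the corner $(p,0)$. So all connecting maps vanish, and the sequence defined by $\phi$ is clean.
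\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filtration}]
Consider the exact functors on vector bundles that multiply all tables by some $N>0$ and send each bundle to an iterated extension of $N$ copies of itself. This class contains the functors $\Psi$ of Theorem~\ref{thm:first step}(1). It is closed under composition and under replacing $\Psi$ by $\cG\mapsto\Psi(\cG^*)^*$. We show, by induction on the number of root sequences, that some functor in the class sends $\cF$ to a bundle with the required filtration.

If there is only one root sequence, take the identity. Otherwise the largest or the smallest one is exceptional. Duality reverses the chain and preserves exceptional types, so we may assume that it is the largest. Theorem~\ref{thm:first step}(1) gives a clean sequence whose last term $\cF'$ has one root sequence fewer. Apply to this whole sequence the functor that induction provides for $\cF'$.
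\end{proof}

\begin{example}
Let $x\in\PP^2$ be a rational point, and let $\cF$ be the rank $2$ bundle given by a nonsplit extension $0\to\cO\to\cF\to\mathcal I_x\to0$. Its root sequences are $(0,-2)>(0,-3)>(-1,-3)$, and each summand has rank $\frac23$. Four different roots occur, so \cite[Theorem~1.8]{ErS1} does not apply. Corollary~\ref{cor:filtration} does apply.

A direct sum of copies of $\cF$ would not suffice here. Every map $\cF\to\cO$ vanishes at $x$. But if $\cQ^*$ were cleanly embedded in $\cF^{\oplus N}$, then by Serre duality every map $\cQ^*\to\cO$ would extend to $\cF^{\oplus N}$.
\end{example}

\section{The obstruction for all other root sequences}

In this section $\bk$ has characteristic zero. The symbols $W^\perp$ and $\Phi^W_2$ refer to the equivariant resolution of \cite[Theorem~1.1]{ErS1}, so each member of $W^\perp$ has the form $\cS_g$. The counterexamples below are defined over $\QQ$, and admissibility is preserved by field extension. We may therefore assume that $\bk$ is algebraically closed.

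\begin{lemma}\label{lem:summands}
Let $\cF=\bigoplus_l\cX_l$ be a direct sum of supernatural bundles, and let $\Phi$ be admissible for $\cF$ with multiplier $N$. Then each $\Phi(\cX_l)$ is a supernatural bundle with table $N\gamma(\cX_l)$.
\end{lemma}

\begin{proof}
Each $\Phi(\cX_l)$ is a summand of $\Phi(\cF)$, so it is a vector bundle. The condition on $\rK_0$ gives
\[
\sum_i\rh^i(\Phi(\cX_l)(d))\ge N\,|\chi(\cX_l(d))|=N\sum_i\rh^i(\cX_l(d)).
\]
The two sides have the same sum over $l$, so equality holds for each $l$. Hence $\Phi(\cX_l)$ has no cohomology at the roots of $\cX_l$. Now apply Lemma~\ref{lem:roots}(2).
\end{proof}

\begin{example}\label{ex:End2}
In Example~\ref{ex:End}, Lemma~\ref{lem:summands} gives $\Phi(\cF)\cong\cO^{\oplus N}\oplus\cX$, where $\cX$ is supernatural of the same type as $\cA$. Since $0$ is a root of $\cA$, we have $\rH^0(\cX)=0$. As $\cQ$ is globally generated, $\Hom(\cQ,\cX)=0$. Also $\Hom(\cQ,\cO)=0$, so $\Hom(\cQ,\Phi(\cF))=0$.
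\end{example}

\begin{lemma}\label{lem:ext}
We have $\End(\cS_f)=\bk$. If $f$ is not exceptional, then $\Ext^1(\cS_f,\cS_f)\ne0$.
\end{lemma}

\begin{proof}
Write $\cS_f=\bS_\lambda\cQ^*$. The bundle $\cS_f\otimes\cS_f^*$ is a sum of bundles $\bS_\alpha\cQ^*$ with $\sum\alpha_i=0$. Such a bundle has sections only if $\alpha_1\le0$, that is, only if $\alpha=0$. This summand occurs once, which gives the first claim.

If $f$ is not exceptional, then $n\ge2$ and $\lambda_1-\lambda_n\ge2$. Let $L=\bk^n$. We have $\Sym^mL\otimes(\Sym^mL)^*=\bigoplus_{j=0}^m\bS_{(j,0,\dots,0,-j)}L$. So the multiplicity of $\bS_{(2,0,\dots,0,-2)}L$ in $\bS_\lambda L\otimes(\bS_\lambda L)^*$ is $c_2-c_1$, where
\[
c_m=\dim\End_{\GL(L)}(\bS_\lambda L\otimes\Sym^mL).
\]
By Pieri's rule, $c_m$ counts the tuples of nonnegative integers $(a_1,\dots,a_n)$ with sum $m$ and with $a_i\le\lambda_{i-1}-\lambda_i$ for $i\ge2$. So $c_2-c_1$ counts those with sum $2$ and $a_1=0$. It is positive because $\lambda_1-\lambda_n\ge2$. Finally, $\bS_{(2,0,\dots,0,-2)}\cQ^*$ has first root $1$ and negative second root, so it has nonzero $\rH^1$.
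\end{proof}

The next lemma could also be deduced from the stability of $\cS_f$ and the semistability of supernatural bundles \cite[Theorem~A]{AC}.

\begin{lemma}\label{lem:simple}
If $\cX$ is supernatural of type $f$, then the evaluation map $\Hom(\cS_f,\cX)\otimes\cS_f\to\cX$ is injective.
\end{lemma}

\begin{proof}
Choose $W$ containing $\cO(f_1),\dots,\cO(f_n)$. For any coherent sheaf $\cG$, only the $j$th term of $\bE\otimes(\cG\boxtimes\cO(-w_j))$ can have cohomology. Hence
\begin{equation}\label{eqn:at roots}
\rh^i(\Phi^W_2(\cG)(-w_j))=N_W\cdot\rh^i(\cG(-w_j)).
\end{equation}
Let $\phi$ be a map between supernatural bundles of type $f$. By Corollary~\ref{cor:monad}(3), $\Phi^W_2(\phi)$ is a map between sums of copies of $\cS_f$. By Lemma~\ref{lem:ext}, its kernel and cokernel are again such sums. Exactness of $\Phi^W_2$, together with \eqref{eqn:at roots} and Lemma~\ref{lem:roots}(2), shows that $\ker\phi$ and $\operatorname{coker}\phi$ are zero or supernatural of type $f$. So these bundles, together with $0$, form an abelian subcategory of the coherent sheaves, and every object in it has finite length.

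The socle of $\cS_f$ in this category is a nonzero subbundle preserved by $\GL_{n+1}(\bk)$. It is all of $\cS_f$, because the stabilizer of a point acts irreducibly on the fiber. As $\End(\cS_f)=\bk$, the object $\cS_f$ is simple. The kernel of the evaluation map therefore has the form $H'\otimes\cS_f$ for a subspace $H'\subset\Hom(\cS_f,\cX)$, and this forces $H'=0$.
\end{proof}

We next find a bundle whose root sequences lie strictly below $f$, but which still controls the effect of a transform on the line bundles $\cO(-f_j)$.

\begin{lemma}\label{lem:test}
There is a finite direct sum $\cT$ of supernatural bundles, all of type $\le(f_1-1,\dots,f_n-1)$, with the following property. Suppose that a Fourier--Mukai transform $\Phi$ sends each summand $\cX$ of $\cT$ to a bundle with table $N\gamma(\cX)$. Let $\Phi^R$ be the right adjoint of $\Phi$. Then $\Phi^R(\cS_f)$ is a supernatural bundle with table $N\gamma(\cS_f)$.
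\end{lemma}

\begin{proof}
The right adjoint exists by \cite[Proposition~5.9]{Hu}. Put $k=f_1-f_n$. For $f_n-n\le d\le f_1-1$, let
\[
W_d=\{\cO(d),\ \cO(d-k-1),\ \cO(d-k-2),\ \dots,\ \cO(d-k-n)\},
\]
and write $W_d^\perp=\{\cE_{d,0},\dots,\cE_{d,n}\}$. For $j\ge1$, the first root of $\cE_{d,j}$ is $d$, and its other roots are at most $f_n-2$. So the summands of
\[
\cT=\cO(1-f_n)\oplus\bigoplus_{d=f_n-n}^{f_1-1}\ \bigoplus_{j=1}^n\cE_{d,j}
\]
have types as required.

We claim that
\begin{equation}\label{eqn:jets}
\Phi_2^{W_d}(\cO(-c))\cong\cO(-c)^{\oplus\binom{n+k}{n}}\qquad\text{for }c>d.
\end{equation}
The pure resolution used for $W_d$ in \cite[\S3]{ErS1} resolves the quotient of a polynomial ring in $n$ variables by the $(k+1)$st power of its maximal ideal. So the kernel of $\Phi_2^{W_d}$ is $(\cO/\mathcal I_\Delta^{k+1})(d,k-d)$. The left side of \eqref{eqn:jets} is therefore $J^k(\cO(m))(k-d)$, where $m=d-c<0$ and $J^k$ denotes the bundle of $k$-jets. Partial derivatives of order $k$ in $x_0,\dots,x_n$ give a map $J^k(\cO(m))\to\cO(m-k)^{\oplus\binom{n+k}{n}}$ between bundles of equal rank. If all these derivatives of a local section vanish at a point, then so do all lower ones, by Euler's formula and the inequality $m<0$. So the map is an isomorphism, and \eqref{eqn:jets} follows.

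Now let $c\in\{f_1,\dots,f_n\}$, and let $c-n\le d\le c-1$. Then $\rH^*(\cO(d-c))=0$. By \eqref{eqn:jets} and Corollary~\ref{cor:monad}(2), a nonzero sum of copies of $\cO(-c)$ is quasi-isomorphic to a bounded complex built from $\cE_{d,1},\dots,\cE_{d,n}$. By hypothesis, $\rH^*(\Phi(\cE_{d,j})(d))=0$ for $j\ge1$. Hence $\rH^*(\Phi(\cO(-c))(d))=0$. This holds for $d=c-1,\dots,c-n$, so $\Phi(\cO(-c))$ is a sum of shifts of $\cO(-c)$. Since $c$ is a root of $\cS_f$, we obtain
\[
\rH^*(\Phi^R(\cS_f)(c))=\Ext^*(\Phi(\cO(-c)),\cS_f)=0 .
\]
For $c=f_n-1$, the bundle $\cO(-c)$ is a summand of $\cT$, so $\Phi(\cO(-c))\cong\cO(-c)^{\oplus N}$. The same adjunction gives $\rH^*(\Phi^R(\cS_f)(c))\cong\rH^*(\cS_f(c))^{\oplus N}$, which is concentrated in degree $n$. The result now follows from Lemma~\ref{lem:roots}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first step}(2)]
Write $\cS=\cS_f$. By Lemma~\ref{lem:ext} there is a nonsplit extension
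\[
0\to\cS\to\widetilde\cS\to\cS\to0 .
\]
The bundle $\widetilde\cS$ is supernatural of type $f$. Since $\End(\cS)=\bk$ and the extension is nonsplit, $\dim\Hom(\widetilde\cS,\cS)=1$. Take $\cT$ from Lemma~\ref{lem:test}, and put
\[
\cF=\cS\oplus\widetilde\cS\oplus\cT .
\]
By Lemma~\ref{lem:top}, all root sequences of $\cT$ are smaller than $f$. So $f$ is the largest root sequence of $\cF$, and the corresponding summand is $3\gamma(\cS)$.

Let $\Phi$ be admissible for $\cF$ with multiplier $N$. Suppose that $\cS^{\oplus3N}$ is the first or last term of a clean sequence with middle term $\Phi(\cF)$. By Lemma~\ref{lem:summands}, $\cG=\Phi(\cS\oplus\widetilde\cS)$ is supernatural with table $3N\gamma(\cS)$, and $\rH^n(\Phi(\cT)(f_n-1))=0$. Consider the composite
\[
\cS^{\oplus3N}\to\Phi(\cF)\to\cG\qquad\text{or}\qquad\cG\to\Phi(\cF)\to\cS^{\oplus3N},
\]
according to the case. By cleanness and a dimension count, it is bijective on $\rH^n$ of the twist by $f_n-1$. So its cone has no cohomology at the twists $f_1,\dots,f_n,f_n-1$. The cone vanishes by Lemma~\ref{lem:roots}(1), and thus $\cG\cong\cS^{\oplus3N}$. Since $\End(\cS)=\bk$, the two summands of $\cG$ are
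\[
\Phi(\cS)\cong\cS^{\oplus N}\qquad\text{and}\qquad\Phi(\widetilde\cS)\cong\cS^{\oplus2N}.
\]

By Lemmas~\ref{lem:summands} and~\ref{lem:test}, $\cX=\Phi^R(\cS)$ is supernatural with table $N\gamma(\cS)$. Adjunction gives $\dim\Hom(\cS,\cX)=N$. By Lemma~\ref{lem:simple}, $\cS^{\oplus N}$ embeds in $\cX$. The two sheaves have the same Hilbert polynomial, so $\cX\cong\cS^{\oplus N}$. But then
\[
N=\dim\Hom(\widetilde\cS,\cX)=\dim\Hom(\Phi(\widetilde\cS),\cS)=2N,
\]
which is a contradiction.

For the smallest root sequence, apply this construction to the type of $\cS_f^*$, which is also not exceptional, and take the dual of the resulting bundle $\cF$. By Grothendieck duality, conjugating a Fourier--Mukai transform by the derived dual gives another Fourier--Mukai transform. If the first is admissible for $\cF^*$, then the second is admissible for $\cF$. Duality preserves clean sequences and exchanges their first and last terms, so this case follows from the previous one.
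\end{proof}

\begin{remark}\label{rmk:open}
Three questions are not settled here. The first is whether, in positive characteristic, the sheaf in Theorem~\ref{thm:resolution} can be supported on the diagonal if $N$ is allowed to grow. The second is whether \eqref{eqn:conj} holds for the largest root sequence, with $\Phi$ admissible, if one asks only for some $r>0$. Theorem~\ref{thm:first step}(2) excludes the value of $r$ that completes the first step, but not smaller values. The third is whether Corollary~\ref{cor:filtration}, in which the supernatural quotients need not be equivariant, holds for every vector bundle.
\end{remark}

\end{document}
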